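\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\renewcommand{\d}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Mb}[1]{\overline{\mathcal{M}}_{#1}}
\newcommand{\Hb}[1]{\overline{\mathcal{H}}^{\mathrm{res}}_{#1}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\Qs}{Q^{\mathrm{spin}}}
\newcommand{\QB}{Q^{\mathrm{BKP}}}
\newcommand{\res}{\operatorname{res}}

\title{Spin strata of residueless differentials and the BKP hierarchy:\\ a short proof}
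\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Klompenhouwer and Velstra proved that the DR hierarchy of the spin classes of residueless strata, reduced to differentials with two zeros, is the BKP hierarchy. We give a short proof of their theorem. A single identity between commuting differential operators shows that the first nontrivial potential determines the whole hierarchy, and also fixes the genus $2$ coefficient of that potential. The only intersection numbers we need are elementary counts on $\mathbb{P}^1$ and on an elliptic curve.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsection*{Overview}

The pointed curves that carry a meromorphic differential with prescribed orders and vanishing residues form strata in $\mathcal{M}_{g,n}$. Their closures in $\Mb{g,n}$ can be studied through multi-scale differentials \cite{cmz22}. Buryak, Rossi and Zvonkine \cite{brz24} showed that the classes of these closures form a partial cohomological field theory (CohFT). They also identified the part of its double ramification (DR) hierarchy governed by differentials with two zeros with the KP hierarchy.

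If all the orders are even, the differential defines a spin structure, and each component of the stratum can be weighted by the sign of its parity. Klompenhouwer and Velstra \cite[Theorem 5.1]{kv25} proved that the weighted classes lead to the BKP hierarchy of \cite{djkm82}. In this paper we give a simpler proof of that result, which is Theorem \ref{thm:main} below.

Both hierarchies have the form $\d v_\a/\d t^\b=\d_xQ_{\a\b}$, and the proof in \cite{kv25} has two long parts. The first computes $Q_{22}$, one of whose coefficients involves intersection numbers in genus $2$. These are obtained either by a computer-assisted calculation, or by combining a formula of \cite{bhs22} with a formula of \cite{css21} that rests on the spin DR conjecture, since proved in \cite{hps25}. The second part recovers all the $Q_{\a\b}$ from $Q_{22}$, by nested inductions followed by a case analysis on the genus.

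We replace the genus $2$ calculation and the reconstruction by one observation. The nonlinear part $N_{\a\b}$ of $Q_{\a\b}$ satisfies $\d_x^2N_{\a\b}=K_{\a\b}v_1$, where $K_{\a\b}$ is an operator with constant coefficients in the time derivatives. Such operators commute, so
\[
K_{22}N_{\a\b}=K_{\a\b}N_{22}.
\]
The quadratic part of this identity determines the linear terms of every $Q_{\a\b}$, and it forces the value of the genus $2$ coefficient. The identity then determines the nonlinear terms, one degree at a time.

The plan of comparing $Q_{22}$ and then reconstructing comes from \cite{brz24,kv25}. Sections \ref{sec:spin}--\ref{sec:comp} follow those papers, with shorter arguments, and no result of \cite{kv25} is assumed. Section \ref{sec:rec} uses the symbolic representation of differential polynomials \cite{gd75,sw98,wan06}. The idea that resonances between waves constrain the dispersion laws of commuting flows goes back to Zakharov and Schulman \cite{zs80,zs88}. Our final induction on the degree is standard in the symbolic method. Rossi \cite{ros26} recently used an induction of this kind to identify a DR hierarchy with the 2D-Toda hierarchy. There the linear terms are derived from intersection numbers in all genera, whereas here they follow from commutativity and data in genera $0$ and $1$.

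\subsection*{Organization of the paper}

Section \ref{sec:spin} shows that the spin classes form a partial CohFT, and Section \ref{sec:dr} writes the reduced DR hierarchy in normal coordinates. Section \ref{sec:comp} computes its potential $Q_{22}$ up to one coefficient. Section \ref{sec:kp} computes the same potential for the BKP hierarchy. Section \ref{sec:rec} states the main result and deduces it from a reconstruction theorem, whose proof is purely algebraic and independent of the geometry.

\subsection*{Further developments}

Theorem \ref{thm:rec} leaves three nonlinear coefficients of $Q_{22}$ unspecified, so it is not tied to BKP. We expect that it relates the unweighted classes of strata with even orders to the CKP hierarchy in the same way. We do not pursue this here.

\subsection*{Notation and conventions}
\begin{itemize}
\item We write $\d=\d_x$, and $F'$ or $F^{(k)}$ for $x$-derivatives.
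\item In $\R=\C[v_\a^{(k)}:\a\ge1,\,k\ge0]$, the variable $v_\a^{(k)}$ has \emph{weight} $2\a+k$ and \emph{degree} $1$. The same applies to $u_\a^{(k)}$. The part of $\R$ of degree $d$ is $\R_d$. The operator $\d$ is injective on polynomials without constant term.
\item For a polynomial $p(a_1,\dots,a_n)$, we obtain $p[F_1,\dots,F_n]$ by replacing each monomial $a_1^{k_1}\cdots a_n^{k_n}$ with $F_1^{(k_1)}\cdots F_n^{(k_n)}$. We put $s=a_1+\dots+a_n$, so that multiplication by $s$ corresponds to $\d$.
\item In a list of orders in genus $g$, a $*$ denotes the entry that makes the sum $2g-2$.
\end{itemize}

\section{Spin classes of residueless strata}\label{sec:spin}

\subsection{The strata and their parity}

Let $m=(m_1,\dots,m_n)$ be a list of even integers, and let $n_+(m)$ be the number of its nonnegative entries. Let $\Hb{g}(m)\subset\Mb{g,n}$ be the closure of the locus of smooth curves $(C,x_1,\dots,x_n)$ having a differential with divisor $\sum m_ix_i$ and no residues. It is empty unless $\sum m_i=2g-2$.

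On such a curve, $\mathcal{O}_C(\sum\frac{m_i}{2}x_i)$ is a theta characteristic. The parity of its $h^0$ is locally constant \cite{mum71}, so each irreducible component of $\Hb{g}(m)$ is even or odd. The \emph{spin class} is
\[
H_g(m)=[\Hb{g}(m)^{\mathrm{even}}]-[\Hb{g}(m)^{\mathrm{odd}}]\in H^*(\Mb{g,n}).
\]

Let $\gl:\Mb{g_1,|I|+1}\times\Mb{g_2,|I^c|+1}\to\Mb{g,n}$ be a separating gluing map. We use three known facts.
\begin{itemize}
\item[(F1)] If nonempty, $\Hb{g}(m)$ has pure dimension $2g-2+n_+(m)$ \cite[Proposition 4.2]{cmz22}.
\item[(F2)] The preimage $\gl^{-1}\Hb{g}(m)$ equals $\Hb{g_1}(m_I,*)\times\Hb{g_2}(m_{I^c},*)$, and the intersection is generically transverse \cite[proof of Proposition 1.8]{brz24}.
\item[(F3)] Let a one-parameter family of smooth curves with theta characteristics degenerate to two smooth curves $C_1,C_2$ meeting in one node. After a base change and the insertion of a rational curve at the node, the theta characteristics extend to a line bundle whose restriction $L_i$ to $C_i$ is a theta characteristic. The parity of the general fibre is that of $h^0(L_1)+h^0(L_2)$ \cite{cor89}.
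\end{itemize}

\subsection{The spin classes as a partial cohomological field theory}

\begin{proposition}\label{prop:cohft}
The maps $e_{\a_1}\otimes\dots\otimes e_{\a_n}\mapsto H_g(2\a_1,\dots,2\a_n)$, for $\a_i\in\Z$, form a partial CohFT with unit $e_0$ and metric $\eta_{\a\b}=\delta_{\a+\b,-1}$. That is, they are $S_n$-equivariant and satisfy
\begin{gather}
H_0(2\a,2\b,0)=\delta_{\a+\b,-1},\qquad \pi^*H_g(m)=H_g(m,0),\label{eq:unit}\\
\gl^*H_g(m)=H_{g_1}(m_I,*)\otimes H_{g_2}(m_{I^c},*),\label{eq:glue}
\end{gather}
where $\pi$ forgets the last marking.
\end{proposition}

\begin{proof}
Equivariance is clear. The theta characteristic of $\mathbb{P}^1$ is even, and a differential with a single pole has no residue. This gives the first formula in \eqref{eq:unit}. The map $\pi$ is flat with reduced fibres, so pulling back along it commutes with taking closures. A marking of order $0$ does not change the theta characteristic, and the second formula follows.

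The pullbacks under $\gl$ of the even and odd parts are effective cycles, since no component of $\Hb{g}(m)$ lies in the boundary. By (F2), their sum is the reduced cycle of the product. Hence each component $Z_1\times Z_2$ of the product occurs in exactly one of them, with multiplicity one.

To see in which one, smooth a general point of $Z_1\times Z_2$ inside $\Hb{g}(m)$ and apply (F3), as in \cite[Proposition 5.3]{css21}. The extended line bundle differs from $\mathcal{O}(\sum\frac{m_i}2x_i)$ by a divisor supported on the special fibre. So $L_1$ differs from $\mathcal{O}_{C_1}(\sum_{i\in I}\frac{m_i}2x_i)$ by a multiple of the node, which is fixed by $\deg L_1=g_1-1$. Thus $L_1$ is the theta characteristic attached to $(m_I,*)$, and likewise for $L_2$. The sign of $Z_1\times Z_2$ is therefore the product of the signs of $Z_1$ and $Z_2$, which proves \eqref{eq:glue}.
\end{proof}

\section{The reduced DR hierarchy}\label{sec:dr}

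\subsection{The flows with two zeros}

For a list $m$ of length $n+2$, put
\[
J_g(m)=\int_{\Mb{g,n+2}}\lambda_g\,\DR_g(-s,0,a_1,\dots,a_n)\,H_g(m).
\]
By Hain's formula \cite{hai13}, this is a homogeneous polynomial of degree $2g$ in $a_1,\dots,a_n$. The primary flows of the DR hierarchy of Proposition \ref{prop:cohft} are, for $\a,\b\in\Z$,
\begin{equation}\label{eq:full}
\frac{\d u^\a}{\d t_0^\b}=\d\sum_{g\ge0,\,n\ge1}\frac{\e^{2g}}{n!}\sum_{\g_1,\dots,\g_n\in\Z}J_g(-2\a-2,2\b,2\g_1,\dots,2\g_n)[u^{\g_1},\dots,u^{\g_n}].
\end{equation}
They commute pairwise. This is the theorem of \cite{bur15}, extended to partial CohFTs in \cite{bdgr18} and to infinite rank in \cite{br21}; see \cite[Section 2]{brz24}. The finiteness condition needed in infinite rank holds because any one order is determined by the genus and the other orders.

The class $\lambda_g\DR_g$ has codimension $2g$, so (F1) gives $J_g(m)=0$ unless $n_+(m)=2$. If $\a<0\le\b$, the first two orders in \eqref{eq:full} are already nonnegative, so only negative $\g_i$ occur. The fields $u_\a=u^{-\a}$ and the times $t^\b=t_0^{\b-1}$, with $\a,\b\ge1$, therefore form a closed commuting system. This is the \emph{reduced DR hierarchy} $\d u_\a/\d t^\b=\d P_{\a\b}$, where
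\begin{equation}\label{eq:P}
P_{\a\b}=\sum_{g\ge0,\,n\ge1}\frac{\e^{2g}}{n!}\sum_{\g_1,\dots,\g_n\ge1}J_g(2\a-2,2\b-2,-2\g_1,\dots,-2\g_n)[u_{\g_1},\dots,u_{\g_n}].
\end{equation}
From now on we set $\e^2=2$. This loses nothing, because the power of $\e$ in a monomial is its number of derivatives.

\begin{lemma}\label{lem:P}
The series $P_{\a\b}$ is a polynomial of weight $2\a+2\b-2$, in which $u_{\a+\b-1}$ has coefficient $1$. Moreover $P_{\a1}=u_\a$, and $P_{1\b}=u_\b+\d S_\b$ for a polynomial $S_\b$ of weight $2\b-1$.
\end{lemma}

\begin{proof}
The orders sum to $2g-2$ exactly when $2g+\sum2\g_i=2\a+2\b-2$, which gives the weight. The term $(g,n)=(0,1)$ is $u_{\a+\b-1}$.

Now let $(g,n)\ne(0,1)$. If a marking has order $0$ and its entry in $\DR_g$ is $0$, then the integrand is pulled back along the map forgetting that marking, and the integral vanishes. For $\b=1$ this applies to the second marking, so $P_{\a1}=u_\a$. For $\a=1$ it applies to the first marking whenever $s=0$. The polynomial $J_g$ is then divisible by $s$, so it contributes a total derivative.
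\end{proof}

\subsection{Normal coordinates}

\begin{definition}
A \emph{normal system} is a family of polynomials $Q_{\a\b}\in\R$, for $\a,\b\ge1$, such that:
\begin{itemize}
\item[(N1)] $Q_{\a\b}$ has weight $2\a+2\b-2$, and $v_{\a+\b-1}$ has coefficient $1$ in it;
\item[(N2)] $Q_{\a1}=Q_{1\a}=v_\a$;
\item[(N3)] the derivations $D_\b$ of $\R$ defined by $D_\b v_\a^{(k)}=\d^{k+1}Q_{\a\b}$ commute pairwise.
\end{itemize}
\end{definition}

The \emph{normal coordinates} of the reduced DR hierarchy are $v_\b=P_{1\b}=u_\b+\d S_\b$. By its weight, $S_\b$ involves only the $u_\g$ with $\g<\b$. So this change of variables is triangular and invertible, and it preserves weights.

\begin{proposition}\label{prop:normal}
In normal coordinates the reduced DR hierarchy reads
\begin{equation}\label{eq:dr}
\frac{\d v_\a}{\d t^\b}=\d\Qs_{\a\b},\qquad \Qs_{\a\b}=P_{\a\b}+\frac{\d S_\a}{\d t^\b},
\end{equation}
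and $\Qs$ is a normal system.
\end{proposition}

\begin{proof}
Differentiating $v_\a=u_\a+\d S_\a$ gives \eqref{eq:dr}. Every monomial of $\d S_\a/\d t^\b$ contains a differentiated variable, so (N1) follows from Lemma \ref{lem:P} and triangularity. Property (N2) holds because $S_1=0$ and $\d/\d t^1=\d$. Property (N3) is the commutativity of the flows.
\end{proof}

\section{Computation of the first potential}\label{sec:comp}

\subsection{Counts in genera \texorpdfstring{$g=0,1$}{g=0,1}}

Put $h_0(m)=\int H_0(m)$ and $h_1(m)=24\int\lambda_1H_1(m)$. By (F1), $h_0(m)=0$ unless $n_+(m)=2$, and in that case it is the number of points of the stratum.

Similarly $h_1(m)=0$ unless $n_+(m)=1$. In that case, since $\int_{\Mb{1,1}}\lambda_1=\frac1{24}$, the number $h_1(m)$ is the signed degree of the stratum over $\Mb{1,1}$. So it counts, with signs, the admissible positions of $x_2,\dots,x_n$ on a general elliptic curve $E$ with origin $x_1=0$. A configuration is odd exactly when $\sum\frac{m_i}2x_i=0$ in $E$.

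\begin{lemma}\label{lem:counts}
We have
\begin{gather*}
h_0(2,2,-2,-4)=1,\qquad h_0(2,2,-2,-2,-2)=2,\\
h_1(0)=-1,\qquad h_1(2,-2)=3,\qquad h_1(4,-4)=9,\qquad h_1(4,-2,-2)=2.
\end{gather*}
\end{lemma}

\begin{proof}
The differential $z^{-4}(z-1)^2(z-t)^2dz$ has residue $-2(1+t)$ at $0$, which vanishes for one value of $t$. For the orders $(2,2,-2,-2,-2)$, a primitive of the differential is a map of degree $3$ totally ramified at the two zeros. If we place these at $0$ and $\infty$, the map is a M\"obius transform of $z^3$. After rescaling $z$, the first pole is $1$ and the other two are the primitive cube roots of unity, in either order.

The stratum of type $(0)$ is all of $\Mb{1,1}$, and it is odd. For the type $(2k,-2k)$, the pole is a nonzero $2k$-torsion point, and the odd configurations are those where it is $k$-torsion. The count is $3k^2-(k^2-1)$, which is $3$ for $k=1$ and $9$ for $k=2$.

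Finally, a residueless differential with double poles at distinct points $x,y\neq0$ has the form
\[
\bigl(A\wp(z-x)+B\wp(z-y)+C\bigr)dz,\qquad AB\ne0.
\]
One such differential vanishes to order $4$ at $0$ exactly when the values of
\[
(\wp',\wp'',\wp''')=(\wp',\wp'',12\wp\wp')
\]
at $x$ and at $y$ are proportional. These vectors are nonzero, since $\wp'$ has simple zeros. If $\wp'(x)=0$, the condition says that $x$ and $y$ are both half-periods, which gives $6$ even configurations. Otherwise it forces $\wp(x)=\wp(y)$, so $y=-x$, and it then reduces to $\wp''(x)=0$. As $\wp''=6\wp^2-g_2/2$ with $g_2\ne0$, this gives $4$ odd configurations. Hence $h_1(4,-2,-2)=6-4$.
\end{proof}

\subsection{The potential up to one coefficient}

\begin{proposition}\label{prop:Q22}
For some constant $c$,
\[
\Qs_{22}=v_3-\tfrac13v_2''+c\,v_1^{(4)}+v_1v_2-\tfrac13v_1v_1''+\tfrac13v_1^3.
\]
\end{proposition}

\begin{proof}
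For $|I|\ge2$, let $\delta^I$ be the boundary divisor of $\Mb{1,n+2}$ whose rational component carries the markings $I$. Put $b=(-s,0,a_1,\dots,a_n)$. Hain's formula \cite{hai13} in genus $1$ gives
\[
\lambda_1\DR_1(b)=\frac{\lambda_1}2\Bigl(\sum_ib_i^2\psi_i-\sum_I\bigl(\textstyle\sum_{i\in I}b_i\bigr)^2\delta^I\Bigr).
\]
Since $\psi_i=\lambda_1+\sum_{I\ni i}\delta^I$ and $\lambda_1^2=0$, this becomes
\begin{equation}\label{eq:hain}
\lambda_1\DR_1(b)=\lambda_1\sum_Iq_I\,\delta^I,\qquad q_I=-\sum_{i,j\in I,\ i<j}b_ib_j.
\end{equation}

Forget the first marking. The divisors $\delta^{\{1,j\}}$ push forward to $1$ and the others to $0$, and $\sum_jq_{\{1,j\}}=s^2$. Hence \eqref{eq:unit} gives
\begin{equation}\label{eq:J0}
24J_1(0,m)=s^2h_1(m).
\end{equation}

For arbitrary $m$, formulas \eqref{eq:glue} and \eqref{eq:hain} give
\[
24J_1(m)=\sum_Iq_I\,h_0(m_I,*)\,h_1(m_{I^c},*).
\]
For $m=(2,2,-4)$, the coefficient $q_I$ is nonzero only for $I=\{1,3\}$ and $I=\{1,2,3\}$. Therefore
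\[
24J_1(2,2,-4)=a_1^2\bigl(h_0(2,-4,0)h_1(2,-2)+h_0(2,2,-4,-2)h_1(0)\bigr)=2a_1^2.
\]
Now take $m=(2,2,-2,-2)$. If $I$ does not contain $\{1,2\}$, then $n_+(m_I,*)=2$ forces $(m_I,*)=(2,-2,-2,0)$, and $h_0$ vanishes on this list by \eqref{eq:unit}. Also $q_{\{1,2\}}=0$. The remaining sets $\{1,2,3\}$, $\{1,2,4\}$ and $\{1,2,3,4\}$ give
\[
24J_1(2,2,-2,-2)=3sa_1+3sa_2-2(s^2-a_1a_2)=s^2+2a_1a_2.
\]

We insert these values, together with \eqref{eq:J0} and Lemma \ref{lem:counts}, into \eqref{eq:P}. By Lemma \ref{lem:P}, the only genus $0$ term of $v_\b$ is $u_\b$. Thus $v_1=u_1$ and $v_2=u_2+\frac14u_1''$. In weight $6$, genus $2$ contributes only a multiple of $u_1^{(4)}=v_1^{(4)}$, and higher genera do not contribute. Modulo multiples of $u_1^{(4)}$,
\begin{align*}
v_3&\equiv u_3+\tfrac34u_2''+\tfrac1{12}(u_1^2)'',\\
P_{22}&\equiv u_3+u_1u_2+\tfrac13u_1^3+\tfrac16u_2''+\tfrac1{24}(u_1^2)''+\tfrac1{12}(u_1')^2.
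\end{align*}
Since $S_2=\frac14u_1'$, equation \eqref{eq:dr} gives
\[
\Qs_{22}=P_{22}+\tfrac14v_2''\equiv v_3+u_1u_2+\tfrac13u_1^3-\tfrac7{12}u_2''-\tfrac1{12}u_1u_1''+\tfrac14v_2''.
\]
Substituting $u_2=v_2-\frac14v_1''$ finishes the proof.
\end{proof}

\section{The BKP hierarchy}\label{sec:kp}

We recall the standard definitions \cite{djkm82,dic03,zab21}. Let $L=\d+\sum_{i\ge1}f_i\d^{-i}$, where $f_i$ has weight $i+1$, and put $B_k=(L^k)_+$. The KP flows $\d L/\d T_k=[B_k,L]$ commute, $T_1=x$, and
\begin{equation}\label{eq:zc}
\frac{\d B_k}{\d T_l}-\frac{\d B_l}{\d T_k}+[B_k,B_l]=0.
\end{equation}
The BKP constraint is $L^\dagger=-\d L\d^{-1}$, where $\dagger$ is the formal adjoint. It expresses each $f_{2i}$ as a linear combination of proper derivatives of $f_1,f_3,\dots,f_{2i-1}$, and it leaves the $f_i$ of odd index free. The flows of odd index preserve the constraint, and their restrictions form the \emph{BKP hierarchy}.

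From here on $k$ and $l$ are odd. The residue $w_k=\res L^k$ is $kf_k$ plus a differential polynomial in the earlier $f_i$, so $w_1,w_3,\dots$ are coordinates. The residue of a commutator is a total derivative. The hierarchy therefore takes the form
\begin{equation}\label{eq:bkp}
\frac{\d w_k}{\d T_l}=\d R_{kl},
\end{equation}
with $R_{kl}$ a differential polynomial of weight $k+l$.

\begin{proposition}\label{prop:bkp}
Substitute $w_{2\a-1}=-(2\a-1)v_\a$ and $t^\b=(2\b-1)T_{2\b-1}$. Then \eqref{eq:bkp} becomes $\d v_\a/\d t^\b=\d\QB_{\a\b}$, where $\QB$ is a normal system and
\[
\QB_{22}=v_3-\tfrac13v_2''+\tfrac1{45}v_1^{(4)}+v_1v_2-\tfrac13v_1v_1''+\tfrac13v_1^3.
\]
\end{proposition}

\begin{proof}
We have $\QB_{\a\b}=-R_{kl}/(kl)$ with $k=2\a-1$ and $l=2\b-1$, and (N3) is clear. Property (N2) follows from $T_1=x$ and from $\d w_1/\d T_l=\res[L,L^l-B_l]=w_l'$.

For (N1), discard the monomials that are nonlinear or contain at least two derivatives. The Lax equation then reads $\d f_k/\d T_l\equiv lf_{k+l-1}'$. Hence $\d w_k/\d T_l\equiv\frac{kl}{k+l-1}w_{k+l-1}'$, as required.

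It remains to compute $R_{33}$. By the constraint, $L^k\d^{-1}$ is self-adjoint. So its residue vanishes and its differential part $B_k\d^{-1}$ is self-adjoint. Writing $w=w_1$, we get
\[
B_3=\d^3+3w\d,\qquad B_5=\d^5+5w\d^3+5w'\d^2+r\d
\]
for some $r$ of weight $4$. The coefficients of $\d^3$ and $\d$ in \eqref{eq:zc}, for $(k,l)=(3,5)$, give
\begin{align*}
5w_3'&=3r'-10w'''-30ww',\\
\d r/\d T_3&=3w_5'+r'''-3w^{(5)}-15(ww'')'+3(wr'-w'r).
\end{align*}
The first equation yields $r=\frac53w_3+\frac{10}3w''+5w^2$, so that $\d r/\d T_3=\frac53R_{33}'+\frac{10}3w_3'''+10ww_3'$. Substituting into the second equation and integrating, we find
\[
R_{33}=\tfrac95w_5-w_3''+\tfrac15w^{(4)}-3ww_3+3ww''+3w^3.
\]
The stated formula is $-R_{33}/9$.
\end{proof}

\section{Reconstruction}\label{sec:rec}

\subsection{Main result}

\begin{theorem}[Klompenhouwer--Velstra]\label{thm:main}
For $\e^2=2$, the substitution
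\[
v_\a=-\frac{w_{2\a-1}}{2\a-1},\qquad t^\b=(2\b-1)T_{2\b-1}\qquad(\a,\b\ge1)
\]
turns the reduced DR hierarchy \eqref{eq:dr} into the BKP hierarchy \eqref{eq:bkp}.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:normal} and \ref{prop:bkp}, both $\Qs$ and $\QB$ are normal systems. By Proposition \ref{prop:Q22}, the potentials $\Qs_{22}$ and $\QB_{22}$ agree except possibly in the coefficient of $v_1^{(4)}$. Part (a) of Theorem \ref{thm:rec} below shows that this coefficient is $\frac15(-\frac13)^2=\frac1{45}$ in both. Part (b) then gives $\Qs=\QB$.
\end{proof}

\begin{remark}
Keeping the genus $2$ terms in the proof of Proposition \ref{prop:Q22} gives
\[
c=\tfrac7{48}+4a_1^{-4}\bigl(J_2(2,2,-2)-J_2(0,4,-2)\bigr).
\]
So $c=\frac1{45}$ says that the difference of these two integrals is $-\frac{89}{2880}a_1^4$. This agrees with their values $\frac7{5760}a_1^4$ and $\frac{37}{1152}a_1^4$ in \cite[Lemma 3.5]{kv25}. Our argument neither needs nor yields the two values separately.
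\end{remark}

\subsection{Reconstruction of normal systems}

\begin{theorem}\label{thm:rec}
Let $Q$ be a normal system with
\[
Q_{22}=v_3+c_1v_2''+c_2v_1^{(4)}+v_1v_2+c_3v_1v_1''+c_4(v_1')^2+c_5v_1^3.
\]
Then {\rm(a)} $c_2=c_1^2/5$, and {\rm(b)} $Q$ is the only normal system with this $Q_{22}$.
\end{theorem}

We first turn the linearized flows into multiplication operators. Write $Q_{\a\b}=Q^\lin_{\a\b}+N_{\a\b}$, where $Q^\lin_{\a\b}$ has degree $1$ and $N_{\a\b}$ collects the terms of degree at least $2$. Let $D_\b^\lin$ be the derivation defined by the $Q^\lin_{\a\b}$. It preserves the degree, while $D_\b-D_\b^\lin$ raises it. Hence the $D_\b^\lin$ commute.

\begin{lemma}\label{lem:symbol}
There are polynomials $\phi_\a(\xi,\mu)$, with $\phi_1=1$, $\phi_2=\mu$ and $\phi_\a(0,\mu)=\mu^{\a-1}$, such that $v_\a^{(k)}\mapsto\xi^k\phi_\a$ is a linear isomorphism $\R_1\to\C[\xi,\mu]$. Under this isomorphism, $D_\b^\lin$ is multiplication by $\omega_\b=\xi\phi_\b$, and $Q^\lin_{\a\b}$ corresponds to $\phi_\a\phi_\b$.
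\end{lemma}

\begin{proof}
Define an operator $M$ on $\R_1$ by $Mv_\a^{(k)}=\d^kQ^\lin_{\a2}$. It commutes with $\d$, and $D_2^\lin=\d M$. By (N1), $M^{\a-1}v_1$ is $v_\a$ plus a combination of proper derivatives of $v_1,\dots,v_{\a-1}$. So the elements $\d^kM^jv_1$ form a basis of $\R_1$. Send $\d^kM^jv_1$ to $\xi^k\mu^j$, and let $\phi_\a$ be the image of $v_\a$. Then $\phi_\a(0,\mu)=\mu^{\a-1}$, and $\phi_2=\mu$ by (N2).

The operator $D_\b^\lin$ commutes with multiplication by $\xi$ and by $\xi\mu$, hence also with multiplication by $\mu$. It is therefore multiplication by the image of $D_\b^\lin v_1=v_\b'$, which is $\xi\phi_\b$. Applying this to $v_\a$ and cancelling $\xi$ gives the last claim.
\end{proof}

Since $\R_d=\operatorname{Sym}^d\R_1$, the lemma identifies $\R_d$ with the symmetric polynomials in $d$ pairs of variables $(\xi_i,\mu_i)$. Explicitly, a product of linear elements with images $p_1,\dots,p_d$ has the \emph{symbol} $\sum_{\sigma\in S_d}\prod_ip_i(\xi_{\sigma(i)},\mu_{\sigma(i)})$. On symbols, $D_\b^\lin$ acts as multiplication by
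\[
\Omega_\b=\sum_{i=1}^d\omega_\b(\xi_i,\mu_i).
\]

Write $Q^\lin_{\a\b}=\sum_{\g<\a+\b}\ell^\g_{\a\b}(\d)v_\g$, where the $\ell^\g_{\a\b}$ are polynomials with constant coefficients and $\ell_{\a\b}^{\a+\b-1}=1$. Define
\[
K_{\a\b}(y)=y_\a y_\b-\sum_{\g<\a+\b}\ell^\g_{\a\b}(y_1)\,y_1y_\g\in\C[y_1,y_2,\dots].
\]
By Lemma \ref{lem:symbol}, $K_{\a\b}(\omega)=0$. We may also substitute the commuting operators $D_\g$ for the $y_\g$.

\begin{lemma}\label{lem:key}
For all $\a,\b\ge1$,
\begin{equation}\label{eq:key}
K_{22}(D)N_{\a\b}=K_{\a\b}(D)N_{22}.
\end{equation}
\end{lemma}

\begin{proof}
By (N2), $D_1=\d$ and $D_\g v_1=\d v_\g$, so $D_\b D_\a v_1=\d^2Q_{\a\b}$. It follows that $K_{\a\b}(D)v_1=\d^2N_{\a\b}$. Thus $\d^2$ sends both sides of \eqref{eq:key} to $K_{22}(D)K_{\a\b}(D)v_1$.
\end{proof}

We now read off the linear terms from the quadratic part of \eqref{eq:key}. Introduce a third variable $\nu$, and put
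\begin{equation}\label{eq:rho}
\rho_\b=\frac{\d\omega_\b}{\d\xi}+(\nu-\mu)\frac{\d\phi_\b}{\d\mu},\qquad X_\b=\nu^{\b-1}-\rho_\b.
\end{equation}
Then $X_1=X_2=0$. The linear part of $Q_{22}$ gives $\phi_3=\mu^2-c_1\xi^2\mu-c_2\xi^4$, so
\[
X_3=(\nu-\mu)^2+c_1\xi^2(\nu+2\mu)+5c_2\xi^4.
\]

\begin{lemma}\label{lem:res}
For every $\b$, the polynomial $\rho_\b$ is the remainder of $\nu^{\b-1}$ on division by $X_3$, as polynomials in $\nu$. Moreover, $K_{22}(\Omega)\neq0$ for every $d\ge2$.
\end{lemma}

\begin{proof}
Take $d=2$, with variables $(\xi,\mu)$ and $(\zeta,\nu)$, and expand in $\zeta$. We have
\[
\Omega_\g=\omega_\g+\zeta\nu^{\g-1}+O(\zeta^2).
\]
The derivation $\frac{\d}{\d\xi}+\frac{\nu-\mu}{\xi}\frac{\d}{\d\mu}$ sends $\omega_\g$ to $\rho_\g$. Applying it to $K_{2\b}(\omega)=0$ gives $\sum_\g\frac{\d K_{2\b}}{\d y_\g}(\omega)\rho_\g=0$. Taylor's formula therefore yields
\[
K_{2\b}(\Omega)=\zeta\sum_\g\frac{\d K_{2\b}}{\d y_\g}(\omega)\,X_\g+O(\zeta^2).
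\]
For $\b\ge2$, the polynomial $K_{2\b}+y_1y_{\b+1}$ involves only $y_1,\dots,y_\b$. Hence
\begin{equation}\label{eq:taylor}
K_{2\b}(\Omega)=-\zeta\,(\xi X_{\b+1}+Y_\b)+O(\zeta^2),
\end{equation}
where $Y_2=0$ and, for $\b\ge3$, $Y_\b$ lies in the ideal $(X_3,\dots,X_\b)$ of $\C[\xi,\mu,\nu]$. In particular $K_{22}(\Omega)\ne0$ for $d=2$. The case $d>2$ reduces to this one on setting $\xi_3=\dots=\xi_d=0$.

Let $n_{2\b}$ be the symbol of the quadratic part of $N_{2\b}$. The quadratic part of \eqref{eq:key} is $K_{22}(\Omega)\,n_{2\b}=K_{2\b}(\Omega)\,n_{22}$, and $n_{22}|_{\zeta=0}=\mu+\nu+c_3\xi^2$. By \eqref{eq:taylor}, comparing the coefficients of $\zeta$ gives
\[
\xi X_3\cdot n_{2\b}|_{\zeta=0}=(\xi X_{\b+1}+Y_\b)(\mu+\nu+c_3\xi^2).
\]
The polynomials $\xi$ and $\mu+\nu+c_3\xi^2$ are irreducible. Neither divides $X_3$, because $X_3|_{\xi=0}=(\nu-\mu)^2$. By induction on $\b$, it follows that $X_3$ divides every $X_\b$. Since $\rho_\b$ has degree at most $1$ in $\nu$, it is the remainder of $\nu^{\b-1}$.
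\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
(a) Write $X_3=\nu^2-A\nu+B$, with
\[
A=2\mu-c_1\xi^2,\qquad B=\mu^2+2c_1\xi^2\mu+5c_2\xi^4.
\]
By Lemma \ref{lem:res}, $\rho_4=(A^2-B)\nu-AB$. In this expression the coefficients of $\xi^4\nu$ and $\xi^4\mu$ are $c_1^2-5c_2$ and $2(c_1^2-5c_2)$. By \eqref{eq:rho}, the same coefficients are $e$ and $4e$, where $e$ is the coefficient of $\xi^4\mu$ in $\phi_4$. Hence $4e=2e$, and $c_1^2-5c_2=e=0$.

(b) By Lemma \ref{lem:res}, $Q_{22}$ determines every $\rho_\b$. Since $\rho_\b|_{\nu=\mu}=\d\omega_\b/\d\xi$ and $\omega_\b|_{\xi=0}=0$, it determines every $\phi_\b$. By Lemma \ref{lem:symbol}, it therefore determines all the $Q_{\a\b}^\lin$, and with them the polynomials $K_{\a\b}$.

Let $d\ge2$, and suppose that two normal systems with this $Q_{22}$ agree in all degrees below $d$. The part of $D_\g$ that raises the degree by $j$ is built from the terms of degree $j+1$ in $Q$. As $N_{\a\b}$ and $N_{22}$ start in degree $2$, only the parts with $j\le d-2$ enter the degree $d$ part of \eqref{eq:key}. These parts are the same for both systems, and so is $N_{22}$.

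Subtracting the two copies of \eqref{eq:key} in degree $d$ thus leaves
\[
K_{22}(\Omega)\,E_{\a\b}=0,
\]
where $E_{\a\b}$ is the symbol of the degree $d$ part of the difference between the two potentials $Q_{\a\b}$. By Lemma \ref{lem:res}, $K_{22}(\Omega)$ is a nonzero polynomial, so $E_{\a\b}=0$. The two systems agree in degree $d$, and by induction they are equal.
\end{proof}

\end{document}
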